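\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\ga}{\alpha}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\proof}{\noindent{\bf Proof}\ \ }
\newcommand{\qed}{\hfill $\Box$}

\title{A short proof of integrability for Takiff Toda systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract:} We give a short proof of Lau's theorem that the Toda systems of Takiff algebras $\fg_N$ are completely integrable. Commutativity of the integrals follows from cyclicity of the trace over a ring of truncated polynomials. Independence is read off, for all $N$ at once, from a block diagonal Jacobian at a single point outside the phase space. The argument uses a classical fact about power sums of weights, which the original proof quotes. We also prove this fact, treating the exceptional types by hand through reduction modulo the prime one larger than the Coxeter number.
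\end{small}

\section{Introduction}

The exponential lattice of Toda \cite{toda} was shown to be integrable by Flaschka and H\'enon \cite{flaschka,henon}, and Kostant \cite{kostant} proved the same for the open lattice of any split simple Lie algebra $\fg$. Lau \cite{lau} extended these results to the Takiff algebras $\fg_N=\fg\ot K[u]/\langle u^{N+1}\rangle$, where $K$ is the real or complex field. His integrals are traces of powers of a block Lax matrix, taken along superdiagonals. He proves that they commute by a tensor calculation with an $r$-matrix and block partial traces, and again using Molev's central elements \cite{molev} in the enveloping algebra of $\fg_N$. Independence is obtained by induction on $N$, through an analysis of dependence relations among the differentials.

In this paper, we deduce both properties directly from the formula for the derivative of the trace of a power (Theorem \ref{main}). No tensor calculus, induction, enveloping algebras, or invariant theory of $\fg_N$ is needed, and no result of \cite{lau} is assumed. Once the Lax matrix is viewed as a matrix over $K[u]/\langle u^{N+1}\rangle$, commutativity takes two lines. This is the argument of Adler, Kostant, and Symes \cite{adler,kostant,symes}, in the form given by Semenov-Tian-Shansky \cite{sts}, and we write it out in full. For independence, we use the fact that the integrals are polynomials on a vector space in which the phase space is open. Their Jacobian may therefore be tested at a constant element of the Cartan subalgebra, where it is block diagonal. Restriction to the Cartan subalgebra appears in \cite{lau} for $N=0$, and coefficients of invariant polynomials on $\fg_N$ were studied earlier by Ra\"{\i}s and Tauvel \cite{RT}.

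Section 2 fixes notation, and Section 3 contains the proof. It shares one ingredient with \cite{lau}: the algebraic independence of certain power sums of the weights of the smallest representation of $\fg$ (Lemma \ref{power-sums}). For exceptional $\fg$, this goes back to Kuin' \cite{kuin}; see \cite[\S2]{molev} for the history and \cite[Appendix B]{JS} for a verification by computer. A reader willing to quote it, as \cite{lau} does, can stop at the end of Section 3.

To make the paper self-contained, we prove Lemma \ref{power-sums} in the Appendix. In the exceptional types, the Coxeter number is $p-1$ for a prime $p$, and working modulo $p$ replaces power sums of degree up to $30$ by plain sums of weights. We have not found this argument in the literature, though its tools are known. Evaluating invariants on eigenvectors of Weyl group elements goes back to Coleman \cite{coleman}, and the special role of the modulus $p$ is familiar from Kac \cite{kac} and Haiman \cite{haiman}. L\"ubeck \cite{lubeck} also tests a Jacobian of Weyl group invariants at one point modulo a prime, by direct computation.

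\section{Takiff algebras}

Let $\fg$ be a finite dimensional split simple Lie algebra of rank $s$ over $K=\mathbb{R}$ or $\mathbb{C}$, realized in $\gl(M,K)$ by a faithful representation of least dimension. Let $\fh$ be a splitting Cartan subalgebra and $\Delta$ a base of simple roots. For $\ga\in\Delta$, choose root vectors $e_\ga$ and $f_\ga$ of weights $\ga$ and $-\ga$ with $\tr(e_\ga f_\ga)=1$. Define $h_\ga\in\fh$ by $\tr(h_\ga z)=\ga(z)$ for all $z\in\fh$.

Fix $N\geq 0$, put $A=K[u]/\langle u^{N+1}\rangle$, and write $a_k$ for the coefficient of $u^k$ in $a\in A$. The {\em Takiff algebra} $\fg_N=\fg\ot_K A$ consists of $M\times M$ matrices over $A$. These have an $A$-valued trace $\Tr$, and we set
\begin{equation}\label{trace}
\tr_k(X)=(N+1-k)(\Tr X)_k,\qquad 0\leq k\leq N.
\end{equation}
This agrees with the notation of \cite{lau}. There, $X=\sum_jX_ju^j$ is represented by the block upper triangular matrix with $(i,j)$-block $X_{j-i}$, a representation which preserves matrix products. Its $kM$th superdiagonal runs along the diagonals of $N+1-k$ copies of $X_k$, and so has sum (\ref{trace}).

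Since $A$ is commutative, $\tr_k(XY)=\tr_k(YX)$. The form $(X|Y)=\tr_N(XY)$ on $\fg_N$ is thus symmetric and invariant. It is nondegenerate because the trace form of $\fg$ is, and we use it to identify $\fg_N^*$ with $\fg_N$. For integers $\ell\geq 0$, consider the polynomial functions
$$f_{k\ell}:\ \fg_N\longrightarrow K,\qquad f_{k\ell}(L)=\tr_k(L^\ell).$$
They are constant for $\ell=0$. For $\ell\geq1$, their derivative at $L$ in the direction $Z$ is
\begin{equation}\label{derivative}
(\rd f_{k\ell})_L(Z)=\ell\,\tr_k(L^{\ell-1}Z).
\end{equation}

\section{Takiff Toda systems and integrability}

\subsection{Poisson structure}

Write $X=X^++X^0+X^-$ for the triangular decomposition of $X\in\fg_N$, with $X^0\in\fh\ot A$. Put $RX=\frac12(X^+-X^-)$ and $[X,Y]_R=[RX,Y]+[X,RY]$, so that
\begin{equation}\label{R-bracket}
[X,Y]_R=[X^+,Y^+]-[X^-,Y^-]+\tfrac12[X^0,Y^+-Y^-]-\tfrac12[Y^0,X^+-X^-].
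\end{equation}
This is a Lie bracket, since the injection $X\mapsto(X^++\frac12X^0,\,-X^--\frac12X^0)$ carries it to the bracket of $\fg_N\times\fg_N$. Let $G_N^R$ be a connected Lie group with this Lie algebra. The associated Lie-Poisson bracket on $\fg_N$ is
$$\{F,G\}_R(L)=\big(L\,\big|\,[\nabla F(L),\nabla G(L)]_R\big),\qquad\hbox{where }(\nabla F(L)|Z)=(\rd F)_L(Z).$$
As for any Lie group, the coadjoint orbits are symplectic manifolds, and restriction of functions to an orbit preserves Poisson brackets.

The phase space is the coadjoint orbit $\cO$ of $G_N^R$ through $x'=\sum_{\ga\in\Delta}(e_\ga+f_\ga)$. Let $V$ be the $2s(N+1)$-dimensional space of matrices
\begin{equation}\label{lax}
L=y+\sum_{\ga\in\Delta}b_\ga(e_\ga+f_\ga),\qquad y\in\fh\ot A,\quad b_\ga\in A.
\end{equation}

\begin{lemma}\label{open}
The orbit $\cO$ is an open subset of $V$.
\end{lemma}

\proof Let $L$ be as in (\ref{lax}), and put $\xi_\ga(X)=\Tr(X(e_\ga+f_\ga))$. The first two terms of (\ref{R-bracket}) involve only roots of height at least $2$ in absolute value, so they are orthogonal to $L$. The last two give
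$$(L|[X,Y]_R)=\frac12\sum_{\ga\in\Delta}\big(b_\ga\,\ga(X^0)\,\xi_\ga(Y)-b_\ga\,\xi_\ga(X)\,\ga(Y^0)\big)_N.$$
The coadjoint action, defined by $(\ad_R^*(X)L|Y)=-(L|[X,Y]_R)$, is therefore
$$\ad_R^*(X)L=\frac12\sum_{\ga\in\Delta}b_\ga\big(\xi_\ga(X)h_\ga-\ga(X^0)(e_\ga+f_\ga)\big).$$
This lies in $V$, so $V$ is stable under the connected group $G_N^R$ and contains $\cO$. At $x'$, every $b_\ga$ equals $1$, and the $2s$ elements $\xi_\ga(X),\ga(X^0)\in A$ can be prescribed freely. The tangent space to $\cO$ at $x'$ is thus all of $V$, so the orbit is open.\qed

\subsection{Integrable systems}

Functions on a manifold are {\em independent} if their differentials are linearly independent on a dense open set. On a symplectic manifold of dimension $2n$, an {\em integrable system} with hamiltonian $H$ consists of $n$ independent functions which Poisson commute with one another and with $H$.

Let $E(\fg)=\{1,3,\ldots,2s-1\}$ in type $D_s$ with $s\geq4$, and let $E(\fg)$ be the set of exponents of $\fg$ in all other types. This set has $s$ elements and contains $1$. The following classical lemma involves only the weights of $\fg$, and is proved in the Appendix. It is the Jacobian form of the statement that the polynomials $\tr(x^{m+1})$, for $m\in E(\fg)$, are algebraically independent on $\fh$.

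\begin{lemma}\label{power-sums}
There exists $x\in\fh$ such that the linear forms $z\mapsto\tr(x^mz)$, for $m\in E(\fg)$, are a basis of $\fh^*$.
\end{lemma}

\begin{theorem}{\bf \cite[Theorem 3.8]{lau}}\label{main}
Regard the $f_{k\ell}$ as functions on $\cO$.
\begin{enumerate}
\item[{\rm (i)}] Any two of the $f_{k\ell}$, with $0\leq k\leq N$ and $\ell\geq0$, commute for $\{-,-\}_R$.
\item[{\rm (ii)}] The family $\mathbb{I}_N(\fg)=\{f_{k\ell}\,:\,0\leq k\leq N,\ \ell-1\in E(\fg)\}$ is independent.
\item[{\rm (iii)}] This family is an integrable system on $\cO$ with hamiltonian $H=\frac12\tr_N(L^2)$. For $N=0$, it is the open Toda system of $\fg$.
\end{enumerate}
\end{theorem}

\proof (i)\ Let $F$ and $G$ be two of the $f_{k\ell}$. We have $\tr_k(L^{\ell-1}[L,Z])=0$ by cyclicity of the trace, so (\ref{derivative}) shows that $(\rd F)_L$ and $(\rd G)_L$ vanish on $[L,\fg_N]$. With $X=\nabla F(L)$ and $Y=\nabla G(L)$, invariance of the form gives
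\begin{align*}
\{F,G\}_R(L)&=(L|[RX,Y])-(L|[RY,X])\\
&=(\rd G)_L([L,RX])-(\rd F)_L([L,RY])=0.
\end{align*}

\noindent
(ii)\ Choose a basis $z_1,\ldots,z_s$ of $\fh$. For $L\in V$, let $J(L)$ be the square matrix of derivatives of the $s(N+1)$ functions in $\mathbb{I}_N(\fg)$ along the $s(N+1)$ vectors $z_iu^j\in V$, where $0\leq j\leq N$. Take $L$ to be the constant matrix $x\in\fh\subset V$ of Lemma \ref{power-sums}. By (\ref{trace}) and (\ref{derivative}),
$$(\rd f_{k\ell})_x(z_iu^j)=\delta_{jk}\,(N+1-k)\,\ell\,\tr(x^{\ell-1}z_i).$$
Thus $J(x)$ is block diagonal, and its $N+1$ blocks are invertible by the choice of $x$. It follows that $\det J$ is a nonzero polynomial on $V$. Since $\cO$ is open in $V$, this polynomial is nonzero on a dense open subset of $\cO$, and the differentials are linearly independent there.

\medskip

\noindent
(iii)\ The family has $s(N+1)=\frac12\dim\cO$ members and contains $2H=f_{N2}$, so it is integrable by (i) and (ii). When $N=0$, we have $H=\frac12\tr(y^2)+\sum_\ga b_\ga^2$, which is the Toda hamiltonian in the Flaschka variables $b_\ga=e^{\ga(q)/2}$.\qed

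\appendix

\section{Appendix}

We prove Lemma \ref{power-sums}. The smallest faithful representation is unique up to a diagram automorphism, so any one choice of it will do. If $\Lambda$ is its set of nonzero weights, all of which have multiplicity one, then the forms in the lemma are
$$\psi_m=\sum_{\mu\in\Lambda}\mu(x)^m\mu.$$

\subsection{Classical types}

We use the natural representation, treating $B_2$ as $C_2$. In type $A_s$, choose $x$ with distinct diagonal entries $x_i$. The forms $\sum_ix_i^mz_i$, for $0\leq m\leq s$, are independent on $K^{s+1}$ by Vandermonde's determinant. The first has kernel $\fh$, so the others restrict to a basis of $\fh^*$.

In types $B_s$, $C_s$, and $D_s$, we have $\Lambda=\{\pm\epsilon_1,\ldots,\pm\epsilon_s\}$ and $\psi_m=2\sum_ix_i^m\epsilon_i$ for $m=1,3,\ldots,2s-1$, where $x_i=\epsilon_i(x)$. These forms are independent whenever the $x_i^2$ are distinct and nonzero.

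\subsection{Exceptional types}

Let $W$ be the Weyl group, $P$ the weight lattice, $Q^\vee$ the coroot lattice, and $\theta$ the highest root. In each case, the Coxeter number is $p-1$ for a prime $p$:
$$\begin{array}{c|c|c|l}
\fg&M&p&E(\fg)\\ \hline
G_2&7&7&1,5\\
F_4&26&13&1,5,7,11\\
E_6&27&13&1,4,5,7,8,11\\
E_7&56&19&1,5,7,9,11,13,17\\
E_8&248&31&1,7,11,13,17,19,23,29
\end{array}$$
Thus $\theta$ has height $p-2$, and $|W|=\prod_{m\in E(\fg)}(m+1)$ is prime to $p$. Besides the root system tables, we use two standard facts from \cite[chapitres V, VI]{bourbaki}.
\begin{enumerate}
\item[(a)] For $n\geq1$, the closed alcove $\{z:\ \ga(z)\geq0\hbox{ for }\ga\in\Delta,\ \theta(z)\leq n\}$ in $Q^\vee\ot\mathbb{R}$ meets each orbit of $W\ltimes nQ^\vee$ exactly once.
\item[(b)] The invariants of a finite reflection group form a polynomial algebra whenever the order of the group is invertible in the field. For $W$ in characteristic zero, the generators have degrees $m+1$, with $m\in E(\fg)$.
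\end{enumerate}
The degrees in (b) are the same for $W$ acting on $\bar\fh=Q^\vee/pQ^\vee$. Indeed, averaging over $W$ is a projection defined over $\mathbb{Z}_{(p)}$, so its rank in each degree is unchanged by reduction modulo $p$.

We take $x$ to be half the sum of the positive coroots, so that $\ga(x)=\hgt\ga$ for every root $\ga$. Since $p$ is odd, $x$ has an image in $\bar\fh$, and the $\psi_m$ have images in the dual space $\bar P=P/pP$. Put
$$U=\operatorname{Span}\{\psi_m\,:\,m\in E(\fg)\}\subseteq\bar P.$$
It suffices to show that $U=\bar P$, because a determinant which is nonzero modulo $p$ is nonzero. The simple roots are a basis of $\bar P$, since the root lattice has index at most $3$ in $P$. For $j\in\mathbb{F}_p^\times$, let $T_j\in\bar P$ be the sum of the weights $\mu\in\Lambda$ with $\mu(x)\equiv j$ modulo $p$.

\begin{lemma}\label{differences}
Let $g$ be an odd integer which generates $\mathbb{F}_p^\times$.
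\begin{enumerate}
\item[{\rm (i)}] There exists $w\in W$ with $wx=gx$ in $\bar\fh$.
\item[{\rm (ii)}] The space $U$ contains $T_i-T_j$ for all $i,j\in\mathbb{F}_p^\times$.
\end{enumerate}
\end{lemma}

\proof (i)\ The point $gx$ lies in $x+Q^\vee$, and every root takes on it an integer value prime to $p$. Both properties are preserved by $W\ltimes pQ^\vee$. By (a), we can therefore move $gx$ to a point $x+z$, with $z\in Q^\vee$, on which the simple roots are at least $1$ and $\theta$ is at most $p-1$. Then $\ga(z)\geq0$ for $\ga\in\Delta$ and $\theta(z)\leq1$, so $z=0$ by (a) with $n=1$.

\medskip

\noindent
(ii)\ If $F$ is a homogeneous $W$-invariant polynomial on $\bar\fh$ of degree $0<d<p-1$, then $F(x)=F(wx)=g^dF(x)$, so $F(x)=0$. Now let $1\leq m\leq p-2$ with $m\notin E(\fg)$. By (b), the invariant $\sum_{\mu}\mu^{m+1}$ is a sum of products of two or more such polynomials $F$. Its differential at $x$, which is $(m+1)\psi_m$, must then vanish. Hence $\psi_m=0$ in $\bar P$.

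It follows that $U$ contains $\psi_m=\sum_jj^mT_j$ for all $1\leq m\leq p-2$. The functions $j\mapsto j^m$ in this range are the nontrivial characters of $\mathbb{F}_p^\times$. They span the functions of sum zero, which proves (ii).\qed

\bigskip

Outside of type $E_6$, we have $\Lambda=-\Lambda$, so $U$ also contains each $T_j=\frac12(T_j-T_{-j})$.

\medskip

\noindent{\bf Types $G_2$, $F_4$, and $E_8$.} Here $P$ is the root lattice and $\Lambda$ is the set of short roots (all the roots, in type $E_8$). The only roots of height congruent to $1$ are the simple ones, so $T_1$ is represented by the sum $\beta$ of the short simple roots. These form a connected subdiagram, so $\beta$ is a short root. As $wT_j=T_{j/g}$, every $w^i\beta$ has its image in $U$.

The characteristic polynomial of $w$ is a product of cyclotomic polynomials $\Phi_d$ with $p\nmid d$, and modulo $p$ it has the root $g$ of order $p-1$. It is therefore divisible by $\Phi_{p-1}$, whose degree is $s$ in all three cases. Thus $w$ acts irreducibly on $P\ot\mathbb{Q}$, and $\beta,w\beta,\ldots,w^{s-1}\beta$ generate a sublattice of finite index $n$ in $P$. Scale the inner product so that $(\beta,\beta)=2$, which makes $P$ an integral lattice. The Gram determinant of these $s$ vectors is then at least $n^2$, and it is at most $2^s$ by Hadamard's inequality. Hence $n\leq2^{s/2}<p$, so the vectors span $\bar P$ and $U=\bar P$.

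\medskip

\noindent{\bf Types $E_6$ and $E_7$.} Let $\Gamma$ be the set of $27$ roots of $E_7$ with coefficient $1$ on $\ga_7$, in the numbering of \cite[Planche VI]{bourbaki}. The table lists $\Gamma\cup\{0\}$ by height $k$, abbreviating $\sum a_i\ga_i$ to $a_1\cdots a_7$. Write $S_k$ for the sum of row $k$, with $S_k=0$ for $k>17$, and put $\delta_k=S_{k+1}-S_k$. The differences we need are shown.
{\small
$$\begin{array}{r|l|l||r|l|l}
k&&\delta_k&k&&\delta_k\\ \hline
0&0000000&\ga_7&9&0112221,\ 1112211,\ 1122111&\\
1&0000001&\ga_6&10&1112221,\ 1122211&\ga_3+\ga_4\\
2&0000011&\ga_5&11&1122221,\ 1123211&\ga_2+\ga_4\\
3&0000111&&12&1123221,\ 1223211&\ga_5+\ga_6\\
4&0001111&&13&1123321,\ 1223221&\\
5&0101111,\ 0011111&\ga_1+\ga_3&14&1223321&\ga_4\\
6&0111111,\ 1011111&\ga_2+\ga_4&15&1224321&\ga_3\\
7&0112111,\ 1111111&\ga_4+\ga_5&16&1234321&\ga_1\\
8&0112211,\ 1112111&&17&2234321&
\end{array}$$}

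In type $E_6$, we may take $\Lambda$ to consist of the restrictions of the roots $\gamma\in\Gamma$ to the Cartan subalgebra of $E_6$. Then $\gamma(x)=\hgt\gamma-9$, since the weights sum to zero and the mean height is $9$. Hence $T_{k-9}=S_k+S_{k+13}$ for $1\leq k\leq13$ with $k\neq9$. By Lemma \ref{differences}, $U$ contains $\delta_k+\delta_{k+13}$ for $k=2,7,10,5,6,12$, that is,
$$\ga_3+\ga_5,\quad\ga_4+\ga_5,\quad\ga_3+\ga_4,\quad\ga_1+\ga_3,\quad\ga_2+\ga_4,\quad\ga_5+\ga_6.$$
The first three give $\ga_3,\ga_4,\ga_5$, and the others then give $\ga_1,\ga_2,\ga_6$. Thus $U=\bar P$.

In type $E_7$, the weights are $\pm(\varpi-\gamma)$ for $\gamma\in\Gamma\cup\{0\}$, where $2\varpi=2346543$ and $\varpi(x)=27/2$. Put $T(k)=T_{27/2-k}$ for $0\leq k\leq18$ with $k\neq4$. This is the sum of the weights $\varpi-\gamma$ from row $k$ and the weights $\gamma-\varpi$ from row $8-k$, with rows read modulo $19$. In particular, $U$ contains $T(9)=3\varpi-S_9=\varpi$. For $k=0,1,2,10,11,12$, the multiples of $\varpi$ in $T(k)-T(k+1)$ cancel, leaving $\delta_k+\delta_{7-k}$, again with indices modulo $19$. So $U$ contains
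$$\begin{array}{lll}
\ga_4+\ga_5+\ga_7,&\ga_2+\ga_4+\ga_6,&\ga_1+\ga_3+\ga_5,\\
\ga_1+\ga_3+\ga_4,&\ga_2+\ga_3+\ga_4,&\ga_4+\ga_5+\ga_6.
\end{array}$$
If $z\in\bar\fh$ is annihilated by $U$, these six forms force
$$(\ga_1(z),\ldots,\ga_7(z))=t\,(1,1,-2,1,1,-2,-2)$$
for some $t\in\mathbb{F}_{19}$. Then $0=\varpi(z)=-3t$, so $z=0$ and $U=\bar P$. This completes the proof of Lemma \ref{power-sums}.\qed

\end{document}
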